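\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\LL}{\mathscr{L}}

\title{Ultralocal Lambda Models And Chern-Simons Edge Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Maillet bracket of a lambda model is known to be the boundary algebra of a double Chern-Simons theory. We determine when its $\delta'$ term can be removed on the boundary itself. For any $\mathbb{Z}_T$ coset defined by an inner automorphism of a semisimple Lie algebra, we add a pure gauge edge mode and construct a Lax operator that obeys the Sklyanin bracket with the trigonometric $r$-matrix. It is gauge equivalent to the usual one up to first class constraints, and it gives an unambiguous lattice algebra for every $0<\lambda<1$. The construction also covers the $AdS_4\times\mathbb{CP}^3$ and $AdS_2\times S^2$ supercosets, as well as the undeformed models, among them the sigma models on all even spheres. We then prove a converse. For outer automorphisms, and in particular for $AdS_5\times S^5$, there is no ultralocal Lax operator with a non-dynamical $r$-matrix and the same twist function.
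\end{abstract}

\section{Introduction}

Much of what is known about the spectrum of strings in the AdS/CFT correspondence rests on the integrability of world-sheet sigma models, whose quantization from first principles is still missing. These models belong to integrable families, the eta models \cite{Klimcik,eta} and the lambda models \cite{Sfetsos,lambda-bos,lambda-fer,hybrid}. The second family is expected to be governed by a quantum group with $q$ a root of unity \cite{quantum-group}. One would like to find this structure in the Poisson brackets and quantize it by the quantum inverse scattering method (QISM).

The obstacle is non-ultralocality. The bracket of the Lax operator contains a $\delta'$ term, which makes the bracket of transport matrices with a common endpoint ambiguous \cite{Maillet}. The method of Faddeev and Reshetikhin \cite{FR} and its generalization \cite{Alleviating} tame this term by changing the Poisson structure, which for lambda models amounts to the limit $\lambda\to0$. A lattice algebra of Freidel-Maillet type \cite{FM,SS} exists in that limit \cite{Alleviating}. See \cite{AHP,BKL2,LM} for other approaches.

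Schmidtt \cite{S1} showed that, for any $\lambda$, the Maillet bracket is the boundary algebra of two Chern-Simons (CS) theories of opposite levels on a disc, and proposed their ultralocal bulk bracket as a route to the QISM. The equivalence was extended to the whole phase space in \cite{S2}, where a Goldman-type algebra of bulk Wilson loops was also found. However, the bulk bracket is not of Sklyanin form, and the $\delta'$ term returns when the second class flatness constraints are imposed. The same term arises from four-dimensional CS theory \cite{CY,Vicedo4d,S3}, and the discretization method of \cite{ASY} starts from order defects, which give ultralocal theories from the outset.

For special targets there is a different way out, a gauge transformation to an ultralocal Lax operator. This was found for the $O(3)$ and sausage models \cite{Bytsko,BKL1} and for Hermitian symmetric spaces \cite{BZ}. Delduc, Kameyama, Lacroix, Magro and Vicedo \cite{DKLMV}, building on work of Bykov \cite{Bykov1}, extended it to para-complex $\mathbb{Z}_T$ cosets. Related $\beta\gamma$ systems and their trigonometric deformations appear in \cite{CY,Bykov2}. The cosets of \cite{BZ,DKLMV} have an isotropy algebra with a non-trivial center, which already excludes $S^4$ and $AdS_4$. The authors of \cite{DKLMV}, the work closest to ours, ask whether other sigma models, or the deformed models, admit such a Lax operator.

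In this work we carry the proposal of \cite{S1} through to a Sklyanin bracket and, in doing so, answer these questions for $\mathbb{Z}_T$ cosets and their lambda deformations. The result is summarized by the pair of relations
\begin{equation}\label{intro}
\LL\approx g\,\big(z^{-K}A(z)\big)\,g^{-1}-\partial_\sigma g\,g^{-1}
\quad\text{and}\quad
\{\LL_1,\LL_2\}=[r_{12},\LL_1+\LL_2]\,\delta_{\sigma\sigma'} .
\end{equation}

In the first relation, $A(z)$ is the $z$-dependent CS gauge field on the boundary, $g$ is an edge mode and $K$ is a logarithm of the automorphism $\Phi$ that defines the coset. Only first class constraints are used. In the second relation, which holds strongly, $r_{12}$ is the standard trigonometric $r$-matrix.

Two steps are new. We use the coset constraint to lower the order of a pole, which removes the need for a center in the isotropy algebra. We then use the edge mode to cancel the Schwinger terms of the two CS theories against each other. We also prove that the construction cannot be extended: for semisimple $F$, the model on $F/G$ has an ultralocal form, in the sense defined below, if and only if $\operatorname{rank}G=\operatorname{rank}F$. Among superstring cosets, $AdS_4\times\mathbb{CP}^3$ has one and $AdS_5\times S^5$ does not.

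The plan is the following. Section 2 recalls the boundary phase space and defines what we mean by an ultralocal form. Section 3 derives \eqref{intro}, the lattice algebra and the undeformed version. Section 4 proves the converse. We close with some remarks and open problems.

\section{Lambda Models And Double Chern-Simons Theory}

Let $\f$ be a complex reductive Lie algebra, or a basic classical Lie superalgebra or a sum of these, with a non-degenerate invariant form $\langle\,,\rangle$. Let $\Phi$ be an automorphism of order $T\geq2$ that preserves the form. We denote by $P^{(m)}$ the projector on the eigenspace $\f^{(m)}$ where $\Phi=\varpi^m$, with $\varpi=e^{2\pi i/T}$ and $m$ taken mod $T$. The coset is $F/G$, where $G$ has Lie algebra $\f^{(0)}$. Symmetric spaces have $T=2$ and semi-symmetric spaces have $T=4$.\footnote{We write $(\xi,\eta)=\int_{S^1}d\sigma\langle\xi,\eta\rangle$ and $\xi'=\partial_\sigma\xi$. Also $u_1=u\otimes1$, $u_2=1\otimes u$, and $C_{12}$ is the tensor Casimir. For superalgebras, fields and test functions take values in the Grassmann envelope, so no extra signs occur in smeared brackets.}

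Consider two CS theories with levels $\pm k$ on $D\times\mathbb{R}$. After the flatness constraints are imposed, the $\sigma$ components $A_{(\pm)}$ of the gauge fields on $\partial D=S^1$ obey \cite{S1}
\begin{equation}\label{KM}
\{(A_{(\pm)},\xi),(A_{(\pm)},\eta)\}=\pm\gamma\,\big(\xi,\eta'+[A_{(\pm)},\eta]\big),\qquad
\{A_{(+)},A_{(-)}\}=0,\qquad \gamma=\frac{2\pi}{k}.
\end{equation}
They are identified with the Kac-Moody currents of the lambda model through $A_{(\pm)}=\mp\gamma\mathscr{J}_\mp$. The $G$ gauge symmetry is generated by the first class constraint
\begin{equation}
\chi=P^{(0)}\big(A_{(+)}-A_{(-)}\big)\approx0 .
\end{equation}
String models have, in addition, Virasoro constraints and, in the Green-Schwarz formulation, fermionic constraints \cite{S2}. Our construction does not use or alter them.

The spectral parameter enters by interpolating between the points $z_\pm=\lambda^{\pm1/2}$, where $0<\lambda<1$. With $t=z^T$ and $t_\pm=z_\pm^T$, set
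\begin{equation}\label{Az}
\begin{gathered}
A(z)=f_-(t)\,\overline\Omega(z/z_+)A_{(+)}-f_+(t)\,\overline\Omega(z/z_-)A_{(-)},\\
f_\pm(t)=\frac{t-t_\pm}{t_+-t_-},\qquad \overline\Omega(z)=\sum_{m=1}^{T}z^{m-T}P^{(m)} .
\end{gathered}
\end{equation}
Then $A(z_\pm)=A_{(\pm)}$ and $A(\varpi z)=\Phi A(z)$. For $T=4$ this is the extended Lax operator of the Green-Schwarz and hybrid lambda models \cite{S1}, and for $T=2$ it is that of the symmetric space model. For other $T$ we take \eqref{KM}--\eqref{Az} as the definition. The conserved charges are the traces of the monodromy $m(z)=P\exp\big(-\int_{S^1}d\sigma A(z)\big)$.

The operator \eqref{Az} obeys a Maillet bracket \cite{S1},
\begin{equation}\label{Maillet}
\{A_1(\sigma,z),A_2(\sigma',w)\}=[\rho_{12},A_1]\delta_{\sigma\sigma'}-[\rho_{21},A_2]\delta_{\sigma\sigma'}-(\rho_{12}+\rho_{21})\delta'_{\sigma\sigma'},
\end{equation}
where $\rho_{21}$ stands for $\rho_{21}(w,z)$ and
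\begin{equation}
\rho_{12}(z,w)=\gamma\,\frac{(w^T-t_+)(w^T-t_-)}{(t_+-t_-)(z^T-w^T)}\sum_{m=0}^{T-1}\Big(\frac zw\Big)^m P_1^{(m)}C_{12}.
\end{equation}
We only need the pole of $\rho$ at $z=w$, which is
\begin{equation}\label{pole}
\frac{C_{12}}{u(z)-u(w)},\qquad u=\frac1\gamma\log x,\qquad x=\frac{t-t_+}{t-t_-}.
\end{equation}
The one-form $du$ encodes the twist function. It has a zero of order $T-1$ at $z=0$.

By an \emph{ultralocal form} of the model we mean an $\f$-valued operator $\LL(\sigma,z)$, meromorphic in $z$, with the following three properties. It may be defined on a phase space enlarged by auxiliary fields and constraints.
\begin{enumerate}
\item[(i)] When $\chi$ and the auxiliary constraints vanish, $\LL(z)$ is obtained from $A(z)$ by a periodic gauge transformation. This takes values in the identity component of $\operatorname{Aut}\f$ and may depend on the fields and on $z$.
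\item[(ii)] $\LL$ obeys the second relation in \eqref{intro}, where $r_{12}(z,w)=-r_{21}(w,z)$ is an even, field independent, meromorphic solution of the classical Yang-Baxter equation (CYBE)
\begin{equation}\label{CYBE}
[r_{12},r_{13}]+[r_{12}+r_{13},r_{23}]=0 .
\end{equation}
\item[(iii)] The singular part of $r_{12}$ at $z=w$ is \eqref{pole}.
\end{enumerate}
The last condition says that the twist function is kept. It is natural because the transformation law of an $r$-matrix under gauge transformations preserves the residue at $z=w$. The procedure of \cite{FR,Alleviating}, which changes the Poisson structure, violates it.

\section{Ultralocal Boundary Theory}

Suppose that $\f$ has a diagonalizable derivation $K$, skew with respect to $\langle\,,\rangle$, such that
\begin{equation}\label{K}
\Phi=\varpi^{K},\qquad \f=\bigoplus_{n=-T}^{T}\f_n,\qquad K|_{\f_n}=n .
\end{equation}
The subscripts $n$, $\leq$ and $>$ will denote the components along $\f_n$ and along the subalgebras $\bigoplus_{n\leq0}\f_n$ and $\bigoplus_{n>0}\f_n$. In \cite{DKLMV} the range is $|n|\leq T-1$. Here the endpoints are allowed, so that $\f^{(0)}=\f_{-T}\oplus\f_0\oplus\f_T$.

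With the endpoints included, \eqref{K} holds for every inner automorphism of order $T$ of a semisimple Lie algebra. Indeed, such an automorphism is $\exp(2\pi i\operatorname{ad}y)$ with $y$ in a Cartan subalgebra and $T\alpha(y)\in\mathbb{Z}$ for all roots $\alpha$. Translating $y$ by the coroot lattice does not change $\Phi$. Since the closed alcove is a fundamental domain of the affine Weyl group, we can arrange that $|\alpha(y)|\leq1$ for all $\alpha$, and then $K=T\operatorname{ad}y$ works.\footnote{This is the usual description by Kac coordinates \cite{Kac}. For $T=2$, such gradings are familiar from the twistor theory of inner symmetric spaces \cite{BR}.} For example, $S^{2N}$ has $K=\operatorname{ad}\operatorname{diag}(1_N,0,-1_N)$ on $\mathfrak{so}(2N+1)$.

The $AdS_4\times\mathbb{CP}^3$ supercoset \cite{AF} has $\f=\mathfrak{osp}(6|4)$, and $\Phi$ is conjugation by $\operatorname{diag}(i1_3,-i1_3\,|\,{-1},1,1,-1)$. We take
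\begin{equation}
K=\operatorname{ad}\operatorname{diag}(1_3,-1_3\,|\,2,0,0,-2).
\end{equation}
Its eigenvalues are $0,\pm2$ on $\mathfrak{so}(6)$, $0,\pm2,\pm4$ on $\mathfrak{sp}(4)$ and $\pm1,\pm3$ on the odd part, so \eqref{K} holds with $T=4$. For $AdS_2\times S^2\times S^2$ \cite{Zarembo}, with $\f=\mathfrak{d}(2,1;\alpha)$, we take $K=h_1+h_2+h_3$, where $h_i$ acts by $\pm1$ on the doublet of the $i$-th $\mathfrak{sl}(2)$. The same formula works for $AdS_2\times S^2$, with $\f=\mathfrak{psl}(2|2)$, if $h_3$ is taken in the $\mathfrak{sl}(2)$ of outer derivations.\footnote{The automorphism $\Phi\, i^{-h_1-h_2}$ is trivial on the even part, so it lies in the outer $SL(2)$. Its square is $-1$, so it equals $i^{h_3}$ for a suitable $h_3$.}

We first remove the twist. Since $z^{-K}$ is an automorphism that preserves the form, the currents $a_\pm=z_\pm^{-K}A_{(\pm)}$ obey \eqref{KM}. From \eqref{Az} we read off
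\begin{equation}
\big(z^{-K}A(z)\big)_n=
\begin{cases}
t^{-1}\big(t_+f_-a_+-t_-f_+a_-\big)_n, & 0<n\leq T,\\[2pt]
\big(f_-a_+-f_+a_-\big)_n, & -T<n\leq0,\\[2pt]
t\,\big(t_+^{-1}f_-a_+-t_-^{-1}f_+a_-\big)_n, & n=-T.
\end{cases}
\end{equation}
The last line has a double pole at $t=\infty$. However, it differs from the expression in the middle line by
\begin{equation}
\big((t-t_+)f_-A_{(+)}-(t-t_-)f_+A_{(-)}\big)_{-T}=\frac{(t-t_+)(t-t_-)}{t_+-t_-}\,\chi_{-T},
\end{equation}
which is a constraint because $\f_{-T}\subset\f^{(0)}$. We drop this term. Using $f_--f_+=1$ and $t_+f_--t_-f_+=t$, we are left with an operator that has only simple poles,
\begin{equation}\label{ell}
z^{-K}A(z)\approx\ell=a_-+\alpha\,\Delta_{\leq}+\beta\,\Delta_{>},\qquad \Delta=a_+-a_-,
\end{equation}
where, in terms of the coordinate $x$ of \eqref{pole},
\begin{equation}
\alpha=f_-=\frac1{1-x},\qquad \beta=\frac{t_+}{t}f_-=\frac{1}{1-x/x_*},\qquad x_*=\frac{t_+}{t_-}=\lambda^{T}.
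\end{equation}

Next we introduce the edge mode, a Stueckelberg field of the kind used in \cite{edge}. It is a periodic field $g(\sigma)\in F$ with momentum $X(\sigma)\in\f$. Both commute with the original variables and
\begin{equation}\label{gX}
\{g,g\}=0,\qquad \{g,(X,\xi)\}=\gamma\,g\xi,\qquad \{(X,\xi),(X,\eta)\}=-\gamma\,(X,[\xi,\eta]).
\end{equation}
We impose $X\approx0$ and keep the Hamiltonian as it was. This constraint is first class and shifts $g$ arbitrarily, so the theory is unchanged. Define
\begin{equation}
b_\pm=g\,a_\pm g^{-1}-g'g^{-1},\qquad Y=X+\Delta .
\end{equation}

These variables have the same brackets as $(a_\pm,g,X)$. Indeed, $g$ commutes with $a_\pm$ and \eqref{KM} is gauge covariant, so $b_\pm$ obey \eqref{KM}. Because the levels are opposite, we have
\begin{equation}
\{a_\pm,(\Delta,\xi)\}=\gamma\,(\xi'+[a_\pm,\xi]),\qquad \{(\Delta,\xi),(\Delta,\eta)\}=-\gamma\,(\Delta,[\xi,\eta]).
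\end{equation}
The second relation shows that $(g,Y)$ obey \eqref{gX}. The first shows that the variations of $a_\pm$ and $g$ generated by $Y$ cancel in $g(\partial_\sigma+a_\pm)g^{-1}$, so $Y$ commutes with $b_\pm$.

From $(g,Y)$ we build the two currents
\begin{equation}\label{munu}
\mu=g\,Y_{\leq}\,g^{-1},\qquad \nu=g\,Y_{>}\,g^{-1}.
\end{equation}
Their brackets were computed in \cite{DKLMV}. We repeat the argument to show that it does not depend on the range of the grading. Let $Q$ and $1-Q$ be the projectors on the subalgebras $\bigoplus_{n\geq0}\f_n$ and $\bigoplus_{n<0}\f_n$, and put $\hat\xi=g^{-1}\xi g$. Then $(\mu,\xi)=(Y,Q\hat\xi)$ and $(\nu,\xi)=(Y,(1-Q)\hat\xi)$. For $\Pi,\tilde\Pi\in\{Q,1-Q\}$, the brackets \eqref{gX} give
\begin{equation}
\{(Y,\Pi\hat\xi),(Y,\tilde\Pi\hat\eta)\}=\gamma\,\big(Y,\ \Pi[\hat\xi,\tilde\Pi\hat\eta]+\tilde\Pi[\Pi\hat\xi,\hat\eta]-[\Pi\hat\xi,\tilde\Pi\hat\eta]\big).
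\end{equation}
The image and the kernel of $\Pi$ are subalgebras. Hence the expression paired with $Y$ equals $\Pi[\hat\xi,\hat\eta]$ if $\tilde\Pi=\Pi$ and vanishes if $\tilde\Pi=1-\Pi$. We get
\begin{equation}\label{mubr}
\{(\mu,\xi),(\mu,\eta)\}=\gamma(\mu,[\xi,\eta]),\qquad\{(\nu,\xi),(\nu,\eta)\}=\gamma(\nu,[\xi,\eta]),\qquad\{\mu,\nu\}=0 .
\end{equation}

The gauge transform of $\ell$ by $g$ is weakly equal to $b_-+\alpha\mu+\beta\nu$, and the only Schwinger term left is that of $b_-$. To cancel it, choose a triangular decomposition $\f=\mathfrak{n}_-\oplus\mathfrak{h}\oplus\mathfrak{n}_+$ and let $R$ be $\pm1$ on $\mathfrak{n}_\pm$ and $0$ on $\mathfrak{h}$. This operator is skew and solves the modified Yang-Baxter equation \cite{STS},
\begin{equation}\label{mCYBE}
[R\xi,R\eta]=2R[\xi,\eta]_R-[\xi,\eta],\qquad [\xi,\eta]_R=\tfrac12\big([R\xi,\eta]+[\xi,R\eta]\big).
\end{equation}
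The operators $R_\pm=\frac12(R\pm1)$ therefore satisfy $[R_\pm\xi,R_\pm\eta]=R_\pm[\xi,\eta]_R$, and the transpose of $R_\pm$ is $-R_\mp$. Consider the current
\begin{equation}
B=R_+b_+-R_-b_-,\qquad (B,\xi)=-(b_+,R_-\xi)+(b_-,R_+\xi).
\end{equation}
Its Schwinger term is $\gamma(R_-\xi,R_-\eta')-\gamma(R_+\xi,R_+\eta')$, which vanishes because $R_+$ and $R_-$ commute. In CS language, $B$ generates the boundary gauge transformations in an isotropic subalgebra of $\f\oplus\f$, where the anomalies of the two theories cancel. What remains is
\begin{equation}\label{Bbr}
\{(B,\xi),(B,\eta)\}=-\gamma(b_+,[R_-\xi,R_-\eta])+\gamma(b_-,[R_+\xi,R_+\eta])=\gamma\,(B,[\xi,\eta]_R).
\end{equation}
Moreover, $B$ commutes with $g$ and $Y$, hence with $\mu$ and $\nu$.

The constraint $gXg^{-1}=\mu+\nu-b_++b_-$ allows us to trade $b_-$ for $B$. We define
\begin{equation}
\LL=b_-+\alpha\mu+\beta\nu-R_+(gXg^{-1}),
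\end{equation}
which satisfies the first relation in \eqref{intro} by \eqref{ell}. Explicitly,
\begin{equation}\label{L}
\boxed{\ \LL(x)=B-\frac12\Big(\frac{x+1}{x-1}+R\Big)\mu-\frac12\Big(\frac{x+x_*}{x-x_*}+R\Big)\nu .\ }
\end{equation}
The last two terms have the form produced by a pair of trigonometric order defects in \cite{CY}. We claim that
\begin{equation}\label{Sklyanin}
\{\LL_1(\sigma,x),\LL_2(\sigma',y)\}=[r_{12}(x,y),\LL_1(\sigma,x)+\LL_2(\sigma,y)]\,\delta_{\sigma\sigma'},
\end{equation}
where
\begin{equation}\label{r}
r_{12}(x,y)=\frac{\pi}{k}\Big(\frac{x+y}{x-y}+R_1\Big)C_{12}
\end{equation}
is the standard trigonometric solution of the CYBE.

To prove this, put $c=\frac{x+y}{2(x-y)}$. In smeared form, \eqref{Sklyanin} reads
\begin{equation}\label{smeared}
\{(\LL(x),\xi),(\LL(y),\eta)\}=\gamma\big(\LL(x),[\xi,(\tfrac12R+c)\eta]\big)+\gamma\big(\LL(y),[(\tfrac12R-c)\xi,\eta]\big).
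\end{equation}
Since $B$, $\mu$ and $\nu$ commute with each other, we can check their contributions separately. The terms in $B$ agree by \eqref{Bbr}. The current $\mu$ enters $(\LL(x),\xi)$ as $(\mu,(p+\frac12R)\xi)$ with $p=\frac{1+x}{2(1-x)}$. Let $\tilde p$ be the same function of $y$. By \eqref{mubr} and \eqref{mCYBE}, the coefficients of $\gamma\mu$ on the left and on the right of \eqref{smeared} are, respectively,
\begin{equation}
N+\big(p\tilde p-\tfrac14\big)[\xi,\eta]\qquad\text{and}\qquad N+c\,(p-\tilde p)[\xi,\eta],
\end{equation}
with $2N=R[\xi,\eta]_R+p[\xi,R\eta]+\tilde p[R\xi,\eta]$. They are equal because
\begin{equation}
p\tilde p-\frac14=\frac{x+y}{2(1-x)(1-y)}=c\,(p-\tilde p).
\end{equation}
The terms in $\nu$ follow by rescaling $x$ and $y$ by $x_*$, which leaves $c$ unchanged. Finally, $\gamma c=\frac\gamma2\coth\frac\gamma2(u(z)-u(w))$, so \eqref{r} has the pole \eqref{pole}. We have shown the following.

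\begin{quote}
\textbf{Theorem 1.} \emph{If \eqref{K} holds, then \eqref{L} is an ultralocal form of the lambda model for every $0<\lambda<1$. The bracket \eqref{Sklyanin} holds without use of any constraint.}
\end{quote}

In the coordinate $x$, the $r$-matrix depends only on the level, while $\lambda$ is the relative position of the two poles.\footnote{All the brackets above are identities between complex valued functions and remain valid on a real phase space. As for the $O(3)$ model \cite{BKL1}, $\LL$ need not obey a simple reality condition. It does when $K$ and $R$ preserve the real form.}

The lattice algebra now follows. Divide $S^1$ into cells and let $U_n(x)=P\exp\big(-\int_{\sigma_n}^{\sigma_{n+1}}d\sigma\,\LL(x)\big)$. By \eqref{Sklyanin}, the bracket of two such matrices is a single integral over the overlap of their cells. With $U(\sigma,\sigma')$ the transport from $\sigma'$ to $\sigma$, the integrand is $-\partial_\sigma\big(U_1U_2(\sigma_{n+1},\sigma)\,r_{12}\,U_1U_2(\sigma,\sigma_n)\big)$. Hence
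\begin{equation}\label{lattice}
\{U_{m,1}(x),U_{n,2}(y)\}=\delta_{mn}\,[U_{n,1}(x)U_{n,2}(y),r_{12}(x,y)] .
\end{equation}
No prescription at coinciding endpoints is needed, and the Jacobi identity holds. The ordered product $U(x)$ of the $U_n(x)$ obeys the same algebra, so its (super)traces are strongly in involution. In any representation on which $K$ acts, they equal those of $m(z)$ when $X=\chi=0$. In particular, they commute weakly with $X$ and $\chi$.

One may worry that the difficulty has only been moved into the constraint $X\approx0$, as it was moved into the flatness constraints in \cite{S1}. In fact, the Kac-Moody algebras can be recovered without imposing it. Put $L_+=\LL(x=0)$ and $L_-=\LL(x=\infty)$, and define
\begin{equation}\label{ahat}
\hat a_\pm=g^{-1}L_\pm g+g^{-1}g' .
\end{equation}
These currents depend only on $(B,g,Y)$ and reduce to $a_\pm$ when $X=0$. For $i,j=\pm1$ we have $\{g,(L_j,\eta)\}=\gamma(R_j\eta)g$, and \eqref{smeared} gives
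\begin{equation}\label{LL}
\{(L_i,\xi),(L_j,\eta)\}=\gamma(L_i,[\xi,R_j\eta])+\gamma(L_j,[R_i\xi,\eta])-\gamma\,\tfrac{i+j}{2}\,(L_i,[\xi,\eta]).
\end{equation}
Smear $\hat a_i$ and $\hat a_j$ with fixed test functions $\hat\xi$ and $\hat\eta$, and put $\xi=g\hat\xi g^{-1}$, $\eta=g\hat\eta g^{-1}$ and $D_i=\partial_\sigma+\operatorname{ad}L_i$. Their bracket is the right side of \eqref{LL} plus the contribution $\gamma(\xi,D_iR_j\eta)-\gamma(\eta,D_jR_i\xi)$ from the variation of $g$. The commutators in this contribution cancel the first two terms of \eqref{LL}. The total is $\gamma\frac{i+j}{2}(\xi,D_i\eta)$, which is \eqref{KM} for $\hat a_\pm$.

Thus \eqref{ahat} is a Poisson map from the ultralocal variables $(B,g,Y)$ onto the boundary phase space of the double CS theory.\footnote{For $B=0$ it is the realization of two Kac-Moody currents that underlies the eta models \cite{eta,Vicedo-double}. The field $B$ makes the map surjective.} Since $\hat a_+-\hat a_-=Y$, the operator $\LL$ is exactly the gauge transform of \eqref{ell} evaluated on $\hat a_\pm$.

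The algebra \eqref{lattice} is the classical limit of the $RTT$ relations of the untwisted quantum affine algebra of $\f$. This establishes, at the Poisson level, the affine quantum group structure anticipated in \cite{S1}. For $\f=\mathfrak{gl}(N)$ with the trace form, a quantum lattice Lax operator can be assembled from standard parts \cite{FRT}. Let $\mathsf R$ be the constant $R$-matrix of $U_q(\mathfrak{gl}(N))$ with $q=e^{i\pi\hbar/k}$, so that
\begin{equation}
\mathsf R(x,y)=\frac{x\mathsf R_{12}-y\mathsf R_{21}^{-1}}{x-y}=1+i\hbar\,r_{12}(x,y)+O(\hbar^2).
\end{equation}
At each site, take the generating matrix $\mathsf B$ of the quantized function algebra and the triangular generating matrices $\mathsf M^\pm$, $\mathsf N^\pm$ of two copies of $U_q(\mathfrak{gl}(N))$. Set
\begin{equation}\label{quantum}
\mathsf U(x)=\mathsf B\ \frac{x\mathsf M^+-\mathsf M^-}{x-1}\ \frac{x\mathsf N^+-x_*\mathsf N^-}{x-x_*}.
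\end{equation}
Each factor satisfies the $RTT$ relation with $\mathsf R(x,y)$. So does their product, and the transfer matrices of the chain commute. For lattice spacing $\epsilon$, the classical expansions $\mathsf B=1-\epsilon B$, $\mathsf M^\pm=1+\epsilon R_\pm\mu$ and $\mathsf N^\pm=1+\epsilon R_\pm\nu$ give $\mathsf U=1-\epsilon\LL+O(\epsilon^2)$.

We end this section with the undeformed models, which need no edge mode. Now $(g,X)$ in \eqref{gX} are the sigma model field and its momentum, $\gamma$ is the coupling, and the coset constraint is $P^{(0)}X\approx0$. With $I=g^{-1}g'$, the extended Lax operator is \cite{extended,Alleviating}
\begin{equation}
A(z)=\sum_{m=1}^{T}z^mP^{(m)}\Big[I+(1-t^{-1})\Big(X-\frac mT I\Big)\Big].
\end{equation}
Separating the three ranges of $n$ as before, we find
\begin{equation}
z^{-K}A(z)=I+(t-1)Y_{\leq}+(1-t^{-1})Y_{>}+(t-1)^2X_{-T},\qquad Y=X-\frac1TKI .
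\end{equation}
The last term is again a constraint. Since $\{I,(X,\eta)\}=\gamma(\eta'+[I,\eta])$ and $K$ is a skew derivation, the cross terms in $\{(Y,\xi),(Y,\eta)\}$ are
\begin{equation}
\frac\gamma T\big(K\xi,\eta'+[I,\eta]\big)-\frac\gamma T\big(K\eta,\xi'+[I,\xi]\big)=\frac\gamma T\,(KI,[\xi,\eta]).
\end{equation}
Therefore $(g,Y)$ obey \eqref{gX}, and the currents \eqref{munu} obey \eqref{mubr}. The gauge transformation by $g$ removes $I$ and leaves
\begin{equation}\label{rational}
\LL(t)=(t-1)\mu+(1-t^{-1})\nu,\qquad r_{12}(t,s)=\gamma\,\frac{(t-1)(s-1)}{t-s}\,C_{12}.
\end{equation}
This pair satisfies \eqref{Sklyanin}, because both $p=t-1$ and $p=1-t^{-1}$ solve $p(t)p(s)=\frac{(t-1)(s-1)}{t-s}\big(p(t)-p(s)\big)$. When $\f_{\pm T}=0$ we recover the result of \cite{DKLMV}. The cases with $\f_{\pm T}\neq0$ are, to our knowledge, new. They include $S^{2N}$ and $\mathbb{HP}^N$ for $N\geq2$, the Cayley plane and the $AdS_4\times\mathbb{CP}^3$ supercoset.

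\section{Outer Automorphisms}

We now show that no other choice of gauge transformation, constraint terms or auxiliary fields can succeed when $\Phi$ is outer. The idea is that a skew solution of the CYBE depends, up to inner automorphisms, only on $u$, whereas $z=0$ is a branch point over the $u$-plane with monodromy $\Phi$.

Assume that an ultralocal form exists, and let $\s$ be a simple ideal of the even part of $\f$. Since $r$ is even and $\s$ is a direct summand of the even part, the $\s\otimes\s\otimes\s$ component of \eqref{CYBE} involves only the $\s\otimes\s$ component of $r$. Likewise, the $\s\otimes\s$ component of the Sklyanin bracket closes on the $\s$ component of $\LL$. From now on $r$, $C$ and $\LL$ denote these components. We work in a small punctured disc $D^\times$ around $z=0$. On it, $u$ is a local coordinate at every point and $u(\varpi z)=u(z)$.

The first step is due to Belavin and Drinfeld \cite{BD}. By (iii) we can expand
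\begin{equation}
r(u_2,u_3)=\frac{C}{u_2-u_3}+r^0(u_3)+O(u_2-u_3),
\end{equation}
with $r^0$ meromorphic on $D^\times$. Using the invariance of $C_{23}$, the limit $u_3\to u_2$ of \eqref{CYBE} is
\begin{equation}
[r_{12},r_{13}]+[r_{12}+r_{13},r^0_{23}(u_2)]+[\partial_{u_2}r_{12},C_{23}]=0,
\end{equation}
where $r_{12}$ and $r_{13}$ are both evaluated at $(u_1,u_2)$. Apply the Lie bracket $\s\otimes\s\to\s$ to the last two factors. Let $c_\s\neq0$ be the Casimir eigenvalue in the adjoint representation and $c_\s h$ the image of $r^0$. Writing $r=\sum_i v_i\otimes\tilde v_i$, we obtain
\begin{equation}
\sum_{i,j}[v_i,v_j]\otimes[\tilde v_i,\tilde v_j]+c_\s\big([r,1\otimes h(u_2)]+\partial_{u_2}r\big)=0 .
\end{equation}
Exchanging the two factors and using the skew-symmetry of $r$ gives
\begin{equation}
\sum_{i,j}[v_i,v_j]\otimes[\tilde v_i,\tilde v_j]-c_\s\big([r,h(u_1)\otimes1]+\partial_{u_1}r\big)=0 .
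\end{equation}
The difference of the two equations is
\begin{equation}\label{transport}
(\partial_{u_1}+\partial_{u_2})\,r=[h(u_1)\otimes1+1\otimes h(u_2),\,r].
\end{equation}
Let $\Gamma$ solve $d\Gamma/du=(\operatorname{ad}h)\Gamma$ along a path, with values in the group $\operatorname{Int}\s$ of inner automorphisms. Then \eqref{transport} says that $\big(\Gamma(u_1)\otimes\Gamma(u_2)\big)^{-1}r(u_1,u_2)$ is unchanged when $u_1$ and $u_2$ are translated together.

We apply this to a translation that takes the first argument around the branch point. Fix a disc $V\subset D^\times$ on which $u$ is injective and $h$ is holomorphic, and take $w$ near its center. Move $z$ along the arc $z_\tau=e^{2\pi i\tau/T}z$, $0\leq\tau\leq1$, with $|z|$ chosen so that the arc avoids the poles of $h$. Move $w$ so that
\begin{equation}
u(w_\tau)-u(w)=u(z_\tau)-u(z).
\end{equation}
The right side vanishes at $\tau=1$ and is $O(|z|^T)$. For small $|z|$, the path $w_\tau$ is therefore a closed loop inside $V$, along which $\Gamma$ returns to its initial value. It follows that
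\begin{equation}\label{H}
r(\varpi z,w)=\big(H(z)\otimes1\big)\,r(z,w),\qquad H(z)=\Gamma(z_1)\Gamma(z_0)^{-1}\in\operatorname{Int}\s .
\end{equation}
By analytic continuation this holds for all $w\in D^\times$.

In particular, $r(\varpi z,w)$ has a pole at $w=z$ with coefficient $(H(z)\otimes1)C$. The bracket of $\LL(\varpi z)$ with $\LL(w)$ is regular there for generic $z$, so (ii) requires
\begin{equation}
\big[(H(z)\otimes1)C,\ \LL_1(\varpi z)+\LL_2(z)\big]=0 .
\end{equation}
For $v,\tilde v\in\s$, the commutator $[C,v\otimes1+1\otimes\tilde v]$ vanishes only if $v=\tilde v$. Hence
\begin{equation}
\LL(\sigma,\varpi z)=H(z)\,\LL(\sigma,z),
\end{equation}
with $H(z)$ independent of $\sigma$. Now set all odd variables to zero. The gauge transformation in (i) then acts on $\s$ by inner automorphisms. We conclude that, when $\chi=0$, the $\s$ components of $m(z)$ and $m(\varpi z)$ are conjugate in $\operatorname{Int}\s$.

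This can be tested on constant fields. Fix such a value of $z$ and take any $Z$ in the even part of $\f$. The currents $A_{(\pm)}=\sum_{m=0}^{T-1}(z_\pm/z)^mP^{(m)}Z$ have $\chi=0$, and \eqref{Az} gives $A(z)=Z$ and $A(\varpi z)=\Phi Z$. So the $\s$ components of $e^{-2\pi\operatorname{ad}Z}$ and $e^{-2\pi\operatorname{ad}\Phi Z}$ must be conjugate for all $Z$. There are two ways in which this fails.

If $\Phi$ does not preserve $\s$, take a non-zero semisimple $Z\in\Phi^{-1}\s$ with real eigenvalues. The first component is then the identity and the second is not.

If $\Phi$ acts on $\s$ by an outer automorphism, it is an inner automorphism times a non-trivial diagram automorphism $\theta$. Take $Z$ in the open Weyl chamber of $\s$ with $\theta Z\neq Z$. Distinct points of the chamber have non-conjugate exponentials, so the condition fails again.\footnote{Characters of the monodromy are entire functions of the currents, so the contradiction also arises if (i) is only assumed on a non-empty open subset of the surface $\chi=0$. Nor does it help to impose the remaining constraints of the string models listed below. The fermionic ones vanish on these configurations, and for $\s$ in a sphere factor the Virasoro constraints can be solved by adjusting the $AdS$ component of $Z$.} We have proved the following.

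\begin{quote}
\textbf{Theorem 2.} \emph{If the lambda model has an ultralocal form for some $0<\lambda<1$, then $\Phi$ preserves every simple ideal of the even part of $\f$ and acts on it by an inner automorphism. Together with Theorem 1, it follows that for a semisimple Lie algebra an ultralocal form exists if and only if $\Phi$ is inner, that is, if and only if $\operatorname{rank}G=\operatorname{rank}F$.}
\end{quote}

The proof of \eqref{H} used only that $u$ is a function of $t=z^T$ with non-zero derivative at $t=0$. The theorem therefore holds for the undeformed Lax operator as well, with $u=1/(\gamma(1-t))$.

For $AdS_5\times S^5$, the fixed subalgebra of $\Phi$ in $\mathfrak{so}(6)$ is $\mathfrak{so}(5)$, which has smaller rank. For the $AdS_3$ supercosets \cite{Zarembo}, and for the principal chiral model written as $F\times F/F$, $\Phi$ exchanges two factors. The outcome is as follows.
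\begin{center}
\begin{tabular}{l|l}
Ultralocal form exists & No ultralocal form\\ \hline
$S^{2N}$, $\mathbb{CP}^N$, $\mathbb{HP}^N$, $\mathbb{OP}^2$ & $S^{2N+1}$ $(N\geq1)$, $F\times F/F$\\
$AdS_2\times S^2$, $AdS_2\times S^2\times S^2$ & $AdS_3\times S^3$, $AdS_3\times S^3\times S^3$\\
$AdS_4\times\mathbb{CP}^3$ & $AdS_5\times S^5$
\end{tabular}
\end{center}

The same obstruction applies to the non-ultralocal lattice algebras of \cite{FM,SS}. There the bracket of a link with itself is $\mathsf a_{12}U_1U_2-U_1U_2\mathsf d_{12}$, and $\mathsf a$ is required to be a skew solution of the CYBE. To regularize \eqref{Maillet}, one takes $\mathsf a$ to be, up to sign, the skew part of $\rho$ plus a term regular at $z=w$, with $\mathsf a(\varpi z,w)=(\Phi\otimes1)\mathsf a(z,w)$. Equation \eqref{H} applies to $\mathsf a$, and comparing the poles at $w=z$ gives $\Phi|_\s=H(z)$. Hence no such lattice algebra exists for the models in the right column, for any $0<\lambda\leq1$. This does not conflict with the one found in \cite{Alleviating} at $\lambda=0$, because there $du\propto dz/z$ has a pole at the origin instead of a zero.

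\section{Concluding Remarks}

The purpose of this paper was to decide when the double CS description of lambda models leads to the Poisson algebra needed for the QISM. Under the condition \eqref{K} it does: the Maillet bracket is replaced by the Sklyanin bracket \eqref{Sklyanin}, with no change of Poisson structure, no limit in $\lambda$ and no second class constraints. For outer automorphisms it does not, and this includes $AdS_5\times S^5$, the main example of \cite{S1}.

Our results are classical, apart from the algebraic construction \eqref{quantum}. We have not chosen representations for that chain, imposed the coset constraint on it or studied its quantum continuum limit. Outside type $A$ one must also find lattice operators with finitely many degrees of freedom per site, since the evaluation homomorphism is not available. The $O(2N+1)$ sigma model in the form \eqref{rational} is a natural first case, because its exact $S$-matrix is known and would provide a check. The $AdS_4\times\mathbb{CP}^3$ string further requires a treatment of the Virasoro and fermionic constraints.

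Theorem 2 assumes a field independent $r$-matrix, the original twist function and a Lax operator valued in $\f$. It does not exclude dynamical $r$-matrices, nor a Yang-Baxter algebra for the monodromy that does not come from an ultralocal Lax operator, as proposed in \cite{BKL2}. An application of the QISM to $AdS_5\times S^5$ will have to give up one of our assumptions.

Finally, in the language of \cite{CY}, our construction suggests that a disorder defect at the end of a $\mathbb{Z}_T$ branch cut can be traded for a constrained order defect exactly when the cut is inner. It would be interesting to derive this from the four-dimensional action.

\end{document}
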